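# The initial singularity of Bianchi VIII and IX models with constant deceleration parameter in Lyra geometry

Claude

*Autonomous unpublished manuscript*

## Abstract:

Berman's law of constant deceleration parameter $q$ was applied in Lyra geometry to two axially symmetric space-times by Rahaman, Begum, Bag and Bhui [gr-qc/0608083]. We study the general solution of every Bianchi type of class A. For types VIII and IX and any $q<2$, we prove that along almost every solution the total energy density diverges as $-\mathcal C\,V^{-6}(\ln V)^{-2}$, where $V$ is the mean scale factor. We find the exact distribution of the constant $\mathcal C$. The anisotropy becomes equidistributed in a triangle, and for $q<0$ almost every solution is free of particle horizons.

## Introduction:

Whether distant parts of the Universe were ever in causal contact depends on how its anisotropy behaves near the initial singularity. Among homogeneous models of class A, the general ones are of Bianchi types VIII and IX. Misner [1] proposed that the oscillations of type IX remove particle horizons. In general relativity the oscillations do occur [2], but Brehm [3] proved that almost every vacuum solution of these two types forms horizons.

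Lyra [4] modified Riemannian geometry by means of a gauge function. In normal gauge, the field equations built on this geometry by Sen and by Sen and Dunn [5] are

$$R_{ik}-\tfrac12 g_{ik}R+\tfrac32\phi_i\phi_k-\tfrac34 g_{ik}\phi_m\phi^m=-8\pi G\,T_{ik}\qquad\ldots(1)$$

Halford [6] compared a constant displacement vector $\phi_i$ with a cosmological constant. For $\phi_i=(\beta(t),0,0,0)$ there is one more unknown than there are equations, and the system is often closed by Berman's law $q=\text{constant}$ [7].

In this way Rahaman et al. [8] obtained an accelerating, axially symmetric Bianchi-I model and proposed a Kantowski-Sachs model. Other exact solutions with constant $q$ are known for Robertson-Walker and Bianchi metrics [9], sometimes under the further assumption that shear is proportional to expansion [10]. Singh and Beesham [11] analysed the Bianchi-I case for all constant $q\ge-1$ in general relativity. Types VIII and IX have been studied in Lyra geometry for vacuum and stiff matter [12], and type IX has been studied with a phantom field, whose volume oscillates [13]. To our knowledge, the behavior of the general type VIII or IX solution under Berman's law has not been determined.

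In this paper we determine it for almost all initial data, with no axial symmetry and no assumption on the shear. The proof also allows a variable $q$.

The quantity that we show to converge has the form of the adiabatic invariant which Misner [1] obtained heuristically for the vacuum model. The use of phase volume to discard exceptional orbits appears in averaging theory [14] and, for Bianchi models, in [3]. The classical averaging theorems concern a finite interval of slow time and do not give the limit needed here. We obtain it from two virial estimates.

In section 2, we reduce the field equations and settle types I, II, VI$_0$ and VII$_0$. In section 3, we treat types VIII and IX; the main theorem is stated in section 3.1. In section 4, we show that the Kantowski-Sachs model of [8] does not exist. Section 5 is a summary.

## 2. Bianchi class A models:

We take the metric

$$ds^2=-dt^2+\sum_{i=1}^3A_i^2(t)\,(\omega^i)^2,\qquad d\omega^1=-n_1\,\omega^2\wedge\omega^3\ \text{ and cyclically}\qquad\ldots(2)$$

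[ $(n_1,n_2,n_3)$ is $(0,0,0)$, $(1,0,0)$, $(1,-1,0)$, $(1,1,0)$, $(1,1,-1)$, $(1,1,1)$ for types I, II, VI$_0$, VII$_0$, VIII, IX. ]

The matter is a comoving perfect fluid with $p=m\rho$ and $0\le m<1$. For such matter the diagonal form is no restriction [15]. We write

$$V=(A_1A_2A_3)^{1/3},\quad H=\dot V/V,\quad q=-V\ddot V/\dot V^2,\quad A_i^2=V^2e^{x_i}\qquad\ldots(3)$$

The point $x$ lies in the plane $x_1+x_2+x_3=0$. Lengths, areas and gradients in this plane are those induced from $\mathbb R^3$. Let

$$U(x)=\sum_i n_i^2e^{2x_i}-2\sum_{i<j}n_in_je^{x_i+x_j}\qquad\ldots(4)$$

Then $U\ge0$ except for type IX. For type IX, $1+U/3$ is Misner's non-negative potential, so $U\ge-3$ in all cases. The shear scalar and the scalar curvature of the slices, denoted by $R$ from now on, are

$$\sigma^2=\tfrac18|\dot x|^2,\qquad R=-U/(2V^2)\qquad\ldots(5)$$

The trace-free Ricci tensor of the slices is diagonal, with eigenvalues $\nabla U/(2V^2)$.

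With $8\pi G=1$ and the conventions of [8], the displacement field adds $\frac34\beta^2$ to both the density and the pressure. The off-diagonal equations hold identically, and eq.(1) reduces to

$$3H^2-\sigma^2+\tfrac12R=\rho+\tfrac34\beta^2\qquad\ldots(6)$$

$$(2-q)H^2+\tfrac13R=\tfrac12(1-m)\rho\qquad\ldots(7)$$

$$\ddot x+3H\dot x=-V^{-2}\nabla U\qquad\ldots(8)$$

Once $V(t)$ is given, every solution of eq.(8) yields a solution of the whole system, with $\rho$ and $\beta^2$ read off from eqs.(6) and (7). These two equations also give

$$3qH^2=2\sigma^2+\tfrac12(1+3m)\rho+\tfrac32\beta^2\qquad\ldots(9)$$

Hence every accelerating model, including that of [8], has $\rho<0$ or $\beta^2<0$. We allow either sign for both. As in [8], the fluid is not required to be separately conserved.

For $q>-1$, Berman's law gives

$$V=(at+b)^{1/(1+q)},\qquad a>0\qquad\ldots(10)$$

We assume only that $V$ is smooth, that it increases from $0$ to $\infty$ with $H>0$, and that

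$$-Q\le q(t)\le2-\delta\qquad\ldots(11)$$

for constants $Q$ and $0<\delta\le1$. This includes every constant $q<2$. We call the model *accelerating* if $q\le-\delta$, which includes every constant $q<0$.

Now introduce

$$d\tau=-dt/V^3,\qquad w=V^4=e^{-L},\qquad \lambda=L'=4HV^3\qquad\ldots(12)$$

[ A prime denotes $d/d\tau$. The initial epoch is $L\to\infty$. ]

Eq.(8) becomes

$$x''=-w\nabla U\qquad\ldots(13)$$

We put $S=\sigma^2-\frac12R$ and

$$K=\tfrac12|x'|^2=4V^6\sigma^2,\quad W=wU,\quad E=K+W=4V^6S,\quad Z=E/w\qquad\ldots(14)$$

Then

$$\frac{dE}{dL}=-W,\qquad \frac{dZ}{dL}=\frac Kw\ge0,\qquad \frac{d(E+3w)}{dL}\le0\qquad\ldots(15)$$

Since $K\le E+3w=w(Z+3)$, the velocity is bounded on every compact interval of $L$. So every solution exists on the whole range $0<V<\infty$. From eqs.(11) and (12),

$$-C\le\frac{d\ln\lambda}{dL}=-\frac{2-q}4\le-\frac\delta4\qquad\ldots(16)$$

Thus $\lambda\le Ce^{-\delta L/4}$ for $L\ge0$, and $\tau\to\infty$ at the initial epoch.

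[ $C$ denotes a positive constant that may change from line to line. Unless stated otherwise, it does not depend on the solution. ]

Eq.(13) is Hamiltonian, so it preserves the measure

$$d\mu=d^2x\,d^2x'=V^6\,d^2x\,d^2\dot x$$

We regard $\mu$ as a measure on the set of solutions. "Almost every" refers to $\mu$, or equivalently to Lebesgue measure on the initial data.

## 2.1: Behavior of the models of types I, II, VI₀ and VII₀:

For type I, $x'=v$ is constant and $A_i\propto V\exp(v_i\tau/2)$. The solution of [8] is the case $v_2=v_3$. If $v\ne0$, one scale factor diverges at the initial epoch, so the singularity is not point-like. There is a horizon in that direction, although $\int dt/V$ diverges for $-1<q<0$.

Now take an accelerating model of any of these four types. As $W\ge0$, $E$ decreases to a limit $E_\infty\ge0$. With $e=(1,1,-2)$ we have $e\cdot\nabla U=2U$, and so $(e\cdot x')'=-2W$.

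Suppose $E_\infty=0$. Then $x'\to0$ and

$$\int_\tau^\infty W\,d\tau=\tfrac12\,e\cdot x'\le\sqrt{3E}$$

Since $\lambda$ decreases, $E=\int_\tau^\infty\lambda W\,d\tau\le\lambda\sqrt{3E}$. Therefore $Z\le3\lambda^2/w=48H^2V^2$.

The right side tends to zero, because $d\ln(HV)/d\ln V=-q\ge\delta$. But $Z$ is non-negative and non-decreasing in $L$, so $Z\equiv0$. This is the flat Robertson-Walker model. Every other accelerating solution of these types therefore obeys

$$V^6S\to\text{constant}>0\qquad(V\to0)\qquad\ldots(17)$$

## 3. Bianchi-VIII and Bianchi-IX models:

**(a) The potential.** Let $M=\max_ix_i$, and let $u_1\ge u_2\ge u_3$ be the numbers $e^{x_i}$ in decreasing order. Thus $u_1=e^M$ and $u_1u_2u_3=1$. For both types,

$$U=D^2+r,\qquad D=u_1\mp u_2,\qquad r=u_3^2\pm2u_1u_3\pm2u_2u_3\qquad\ldots(18)$$

with signs that depend on the type and the ordering. Put $y=u_1u_3=1/u_2$. Then $|r|\le5y$ and $|x\cdot\nabla r|\le8My$.

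If $u_2\ge u_1/2$, then $y\le2e^{-M}$. Otherwise $D\ge e^M/2$, and $y\le e^{M/2}$ because $u_1u_2^2\ge1$. In either case $(1+M)y\le4(1+D)$. Hence

$$(1+M)|r|+|x\cdot\nabla r|\le C(1+D),\qquad D^2\le2U+C\qquad\ldots(19)$$

Also

$$x\cdot\nabla D^2=2D\,[\,MD\pm u_2\ln(u_1/u_2)\,],\qquad 0\le u_2\ln(u_1/u_2)\le u_1-u_2\le D$$

Combining these relations, we get

$$MU\ge-C,\qquad |x\cdot\nabla U-2MU|\le C(1+|U|)\qquad\ldots(20)$$

[ For the first inequality, use $MU\ge D^2-C(1+D)$ when $M\ge1$, and $U\ge-3$ when $M\le1$. ]

We shall also use the elementary bounds

$$U\le9e^{2M},\qquad |\nabla U|\le Ce^{2M},\qquad M\le|x|\le\sqrt6\,M\qquad\ldots(21)$$

Suppose $U\le z$ with $z\ge1$. Eq.(19) gives $u_1-u_2\le C\sqrt z$. So if $M\ge\frac12\ln z+d_0$, with $d_0$ a large constant, then $\ln(u_1/u_2)\le C\sqrt z\,e^{-M}$. Integration over $M$ yields

$$\text{area}\{U\le z,\ M\ge\tfrac12\ln z+d\}\le Ce^{-d}\qquad(d\ge d_0)\qquad\ldots(22)$$

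Let $\Delta$ be the equilateral triangle $\{\xi:\max_i\xi_i\le\frac12\}$ in the plane. Its inradius is $\sqrt{3/8}$ and its area is $9\sqrt3/8$. By eqs.(21) and (22), the set $\{U\le z\}$ has area $\frac{9\sqrt3}8\ln^2z+O(\ln z)$ for large $z$.

Consequently, at a given $L$ and with $z=\varepsilon/w$,

$$\mu\{E\le\varepsilon\}=2\pi w\int(z-U)_+\,d^2x=[\kappa+o(1)]\,\varepsilon\ln^2z,\qquad\kappa=\tfrac{9\sqrt3\,\pi}4\qquad\ldots(23)$$

The measure is finite for every $z$, and $o(1)$ refers to $z\to\infty$.

**(b) An almost monotone quantity.** Where $Z>1$, put

$$\ell=\ln Z=L+\ln E,\qquad I=E\,\ell^2$$

We call a solution *adiabatic at* $L_0\ge0$ if, at that instant,

$$\ell\ge\ell_*,\qquad\lambda/\sqrt E\le\ell^{-2}\qquad\ldots(24)$$

Here $\ell_*$ is a sufficiently large constant, depending only on the function $V$.

Assume eq.(24), write $\ell_0=\ell(L_0)$, and work on the interval $[L_0,L_0+1]$. Since $Z$ is non-decreasing, on this interval we have

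$$-3e^{-\ell_0}\le W/E\le1,\quad|x'|\le2\sqrt E,\quad|d\ln E/dL|\le1,\quad\lambda/\sqrt E\le2\ell_0^{-2}\qquad\ldots(25)$$

Let $X(\tau)$ be any Lipschitz vector function. We use $dL=\lambda\,d\tau$ and integrate by parts. Since $d\ln(\lambda/E)/dL$ is bounded, this gives

$$\Big|\int(X\cdot x')'\,\frac{dL}E\Big|\le\frac C{\ell_0^2}\Big[\,|X(L_0)|+|X(L_0+1)|+\int|X|\,dL\Big]\qquad\ldots(26)$$

We choose $X=\chi x$ with $\chi=\min(1,2\ell_0/|x|)$. This is the nearest-point projection onto a disc, so $|X|\le2\ell_0$ and $|X'|\le|x'|$. Hence, for almost all $\tau$,

$$(X\cdot x')'\le2E-2W-w\chi\,x\cdot\nabla U$$

We claim that

$$\chi\,x\cdot\nabla U\ge(\ell_0-C\ln\ell_0)\,U-Ce^{\ell_0}/\ell_0\qquad\ldots(27)$$

If $U\le e^{\ell_0}/\ell_0^2$, the left side is at least $-Ce^{\ell_0}/\ell_0^2$ by eq.(20), and the claim follows. For larger $U$, eq.(21) gives $2\chi M\ge\ell_0-2\ln\ell_0-\ln9$ when $\chi=1$, and $2\chi M\ge4\ell_0/\sqrt6>\ell_0$ when $\chi<1$. The claim then follows from eq.(20) again.

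Define

$$j=\int_{L_0}^{L_0+1}\frac WE\,dL$$

Since $we^{\ell_0}\le E$, eqs.(26) and (27) give $(\ell_0+2-C\ln\ell_0)\,j\le2+C/\ell_0$. Thus

$$-3e^{-\ell_0}\le j\le\frac2{\ell_0}+\frac{C\ln\ell_0}{\ell_0^2}\qquad\ldots(28)$$

Across the interval, $\ln E$ changes by $-j$ and $\ell$ changes by $1-j\ge\frac12$. Therefore

$$\ln I(L_0+1)-\ln I(L_0)=\frac2{\ell_0}-j+O(\ell_0^{-2})\ge-\frac{C\ln\ell_0}{\ell_0^2}\qquad\ldots(29)$$

Inside the interval $\ln I$ varies by $O(1/\ell_0)$, because $\int|W|\,dL/E\le j+6e^{-\ell_0}$.

By eq.(16), $\ln(\ell^2\lambda/\sqrt E)$ changes across the interval by at most $-\delta/4+C/\ell_0<0$. So the solution is again adiabatic at $L_0+1$, and the argument can be repeated indefinitely. Summing eq.(29), we get

$$\ln I(L)\ge\ln I(L_0)-\frac{C\ln\ell_0}{\ell_0}\qquad\text{for all }L\ge L_0\qquad\ldots(30)$$

The same bound holds from each starting point $L_0+k$, and $\ell\to\infty$. Hence $I$ has a limit $I_\infty\in(0,\infty]$.

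Finally, $E$ is bounded above by eq.(15), and $E\ell^2$ is bounded below by eq.(30). So along such a solution $\ell=L+O(\ln L)$.

**(c) The limit exists and is finite almost everywhere.** For $B\ge1$, let $\mathcal A_B$ be the set of solutions with $E+3\le B$ at $L=0$. These sets have finite measure and exhaust all solutions. On $\mathcal A_B$, eq.(15) gives $E\le B$, $K\le B$ and $U\le Be^L$ for $L\ge0$.

Suppose a solution in $\mathcal A_B$ is not adiabatic at a large integer $k$. At $L=k$ it then satisfies either $E\le e^{\ell_*-k}$ or $E<\lambda^2(k+\ln B)^4$. In both cases $E\le e^{-\delta k/4}$.

By eq.(23), such solutions have measure at most $Ck^2e^{-\delta k/4}$, which tends to zero. So almost every solution is adiabatic at some integer, and part (b) applies to it.

Next, eq.(22) and the invariance of $\mu$ give

$$\mu\{\text{solutions in }\mathcal A_B\text{ with }M(L)\ge\tfrac12L+d\}\le C_B\,e^{-d}\qquad(L,d\ge0)\qquad\ldots(31)$$

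For $L\ge1$, put

$$\Pi=(M-\tfrac12L-2\ln L)_+,\qquad\Pi_k=\Pi(k)+\Pi(k+1)+\int_k^{k+1}\Pi\,dL$$

Eq.(31) gives $\int_{\mathcal A_B}\Pi\,d\mu\le C_B/L^2$. Hence $\sum_k\Pi_k<\infty$ for almost every solution.

Fix a solution that has this property and is adiabatic at some integer. For the rest of part (c), $k$ is large and constants may depend on the solution. Since $-3w\le W\le E$,

$$2MW\le(L+4\ln L)(W+3w)+2\Pi E$$

Eqs.(13) and (20) then give

$$(x\cdot x')'\ge2E-2\Pi E-(L+C\ln L)(W+3w)-Cw$$

We multiply by $dL/E$ and integrate over $[k,k+1]$. By eq.(26) with $X=x$, and the bound $|x|\le C(L+\Pi)$, the left side contributes at most $C(1+\Pi_k)/k$. Also $w/E=e^{-\ell}\le e^{-k/2}$.

Writing $j_k$ for the value of $j$ on this interval, we obtain

$$j_k\ge\frac2k-\frac{C\ln k}{k^2}-\frac{C\,\Pi_k}k\qquad\ldots(32)$$

Since $\ell(k)=k+O(\ln k)$, eqs.(28), (29) and (32) give

$$|\ln I(k+1)-\ln I(k)|\le\frac{C\ln k}{k^2}+\frac{C\,\Pi_k}k$$

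The sum of the right side from $k$ onwards is $O(\ln k/k)$. Thus $0<I_\infty<\infty$, and

$$EL^2=I_\infty\Big[1+O\Big(\frac{\ln L}L\Big)\Big],\qquad j_k=\frac{2+o(1)}k\qquad\ldots(33)$$

**(d) The distribution of the limit.** Fix $c>0$. If $Z(0)$ is large enough, the solution is adiabatic at $L=0$. Eq.(30) then gives $I(L)\ge I(0)/C$ for all $L\ge0$.

For such a solution, $EL^2\le c$ with $L^2\ge c$ implies $\ell\le L$, and so $I(L)\le c$. This bounds $Z(0)$. Hence the sets $\{E(L)L^2\le c\}$ for $L^2\ge c$, and the set $\{I_\infty\le c\}$, all lie in a single $\mathcal A_B$.

By eq.(23), $\mu\{E(L)L^2\le c\}\to\kappa c$. Fatou's lemma, applied to these sets and to their complements in $\mathcal A_B$, gives

$$\mu\{I_\infty<c\}\le\kappa c\le\mu\{I_\infty\le c\}$$

As this holds for every $c$,

$$\mu\{I_\infty\le c\}=\kappa c\qquad\ldots(34)$$

**(e) Equidistribution.** The variables $\xi=x/L$ and $\eta=Lx'$ satisfy $d\mu=d^2\xi\,d^2\eta$. With $\mathcal E=L^2E$,

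$$\xi'=\frac\eta{L^2}-\frac\lambda L\,\xi,\qquad\eta'=\frac\lambda L\,\eta-Lw\nabla U,\qquad\mathcal E'=\lambda\Big(\frac{2\mathcal E}L-L^2W\Big)\qquad\ldots(35)$$

Let $\Gamma=\{I_\infty\le c\}$, and let $\Gamma_k\subset\Gamma$ be arbitrary measurable sets. Define $F_k(\xi,\eta)$ as the average over $k\le L\le k+1$ of the indicator of the set that $\Gamma_k$ occupies at time $L$. Then $0\le F_k\le1$ and $\int F_k=\mu(\Gamma_k)$.

By eqs.(31) and (33), the mass of $F_k$ outside any neighborhood of $\Delta\times\{|\eta|^2\le2c\}$ tends to zero. Any subsequence therefore has a further subsequence along which $\int F_k\psi\to\int F\psi$ for all bounded measurable $\psi$. Here $0\le F\le1$, and $F$ vanishes for $\xi\notin\Delta$. We show that $F$ is independent of $\xi$ in $\Delta$.

If $\psi$ is bounded along a solution, integration by parts gives

$$\int_k^{k+1}L^2\psi'\,dL=O(k^2e^{-\delta k/4}\sup|\psi|)$$

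We apply this to two kinds of test function, and then integrate over $\Gamma_k$.

First let $\psi(\xi,\eta)$ be smooth, with compact support in $(\text{int}\,\Delta)\times\mathbb R^2$. On its support $w|\nabla U|\le Ce^{-\varepsilon L}$ for some $\varepsilon>0$. So $L^2\psi'=\eta\cdot\nabla_\xi\psi+o(1)$ uniformly, and

$$\int F\,\eta\cdot\nabla_\xi\psi=0\qquad\ldots(36)$$

Next let $\psi=g(\xi)\,h(\eta_\parallel,\mathcal E)$, with $g$ and $h$ smooth and compactly supported. The support of $g$ is a small disc about an interior point of a side, say $\xi_1=\frac12$, and $\eta_\parallel$ is the component of $\eta$ along that side.

The term $e^{2x_1}$ of $U$ exerts no force along the side. All other terms are $O(e^{(1-\varepsilon)L})$ on the disc. Moreover $\eta$ and $L^2W$ are bounded on the support of $\psi$. Hence $L^2\psi'=(\eta\cdot\nabla g)\,h+o(1)$ uniformly.

The difference $\mathcal E-\frac12|\eta|^2=L^2W$ tends to zero uniformly on compact subsets of $\text{int}\,\Delta$. The remaining region carries arbitrarily little mass, because $F_k\le1$. So eq.(36) also holds for $\psi=g(\xi)\,h(\eta_\parallel,\frac12|\eta|^2)$.

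Let $T$ be the reflection in this side, and extend $F$ across the side by $F(T\xi,T\eta)=F(\xi,\eta)$. Take a test function $g(\xi)h(\eta)$, with $g$ as above and $h$ vanishing near the line $\eta_\perp=0$. Testing the extension against it is the same as testing $F$ on $\Delta$ against

$$(g+g\circ T)\,h_{\rm even}+(g-g\circ T)\,h_{\rm odd}$$

where the parity refers to $\eta_\perp$.

The first term is of the second kind above. The second term vanishes on the side. On $\Delta$ it is therefore a limit of test functions of the first kind, whose gradients are uniformly bounded and converge almost everywhere. Thus eq.(36) holds across the side. The restriction on $h$ may be dropped, since the line $\eta_\perp=0$ has zero area.

Repeated reflections of $\Delta$ tile the plane. They extend $F$ to a bounded function, periodic in $\xi$, which satisfies $\eta\cdot\nabla_\xi F=0$ weakly away from the vertices. The vertices are removable, because a cut-off of radius $\varepsilon$ has a gradient of $L^1$ norm $O(\varepsilon)$.

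The Fourier coefficients in $\xi$ therefore satisfy $(\nu\cdot\eta)\hat F(\nu,\eta)=0$. For $\nu\ne0$ they vanish for almost every $\eta$. So $F$ is independent of $\xi$.

Now let $f$ be bounded and continuous on the plane, with mean value $\bar f$ over $\Delta$. Put

$$Y_k=\int_k^{k+1}f(x/L)\,dL$$

We have shown that $\int_{\Gamma_k}(Y_k-\bar f)\,d\mu\to0$ for every choice of the sets $\Gamma_k$. Choosing the subsets of $\Gamma$ on which $Y_k>\bar f$, and then those on which $Y_k<\bar f$, we get

$$\int_{\{I_\infty\le c\}}|Y_k-\bar f|\,d\mu\to0\qquad\text{for every }c\qquad\ldots(37)$$

## 3.1: Behavior of the models:

By eq.(37), a subsequence of $Y_k$ converges to $\bar f$ almost everywhere on $\{I_\infty\le c\}$. We apply this to countably many $f$ and $c$. For almost every solution, $x/L$ then comes arbitrarily close to every point of $\Delta$ at arbitrarily large $L$. In particular, the three scale factors exchange their order infinitely often.

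Suppose that the model is accelerating, so that $HV\le Ce^{-\delta L/4}$ for $L\ge0$. The largest scale factor is $A_{\max}=Ve^{M/2}$, and

$$\frac{|dt|}{A_{\max}}=\frac{e^{-M/2}}{4HV}\,dL\qquad\ldots(38)$$

Choose $0\le f\le1$ supported in $\{\max_i\xi_i\le\delta/4\}$, with $\bar f>0$. For almost every solution, infinitely many intervals $[k,k+1]$ contain a subset of length at least $\bar f/2$ on which $M\le\delta L/4$. On these subsets the coefficient of $dL$ in eq.(38) is at least $e^{\delta L/8}/C$.

Hence $\int dt/A_{\max}$ diverges at the initial epoch. Any two comoving world lines are joined by a path of finite length in the fixed metric $\sum(\omega^i)^2$. Traversing this path at speed $1/A_{\max}$ gives a causal curve. So the past of every event meets every comoving world line.

We now set $\mathcal C=I_\infty/64$. We have $EL^2=64V^6(\ln V)^2S$, while $H^2V^6=\lambda^2/16$ is exponentially small in $L$. Eqs.(6), (33), (34) and (37), with the argument just given, prove the following.

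**Theorem.** *Let $V$ satisfy eq.(11); in particular, $q$ may be any constant less than $2$. For each of the Bianchi types VIII and IX:*

*(i) Almost every solution has a constant $0<\mathcal C<\infty$ such that, as $V\to0$,*

$$\rho+\tfrac34\beta^2=-\frac{\mathcal C}{V^6(\ln V)^2}\Big[1+O\Big(\frac{\ln|\ln V|}{|\ln V|}\Big)\Big]\qquad\ldots(39)$$

*The same formula with the opposite sign holds for $\sigma^2-\frac12R$.*

*(ii) The constant is uniformly distributed: $\mu\{\mathcal C\le c\}=144\sqrt3\,\pi\,c$ for all $c>0$.*

*(iii) The rescaled anisotropy $x/(4|\ln V|)$ is equidistributed in $\Delta$ in the sense of eq.(37). Almost every solution oscillates infinitely often.*

*(iv) If the model is accelerating, almost every solution has no particle horizon.*

The initial epoch is a curvature singularity, since $R_{ik}R^{ik}\ge(\rho+\frac34\beta^2)^2\to\infty$.

The separate quantities follow from

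$$\sigma^2=S\,(1-W/E),\qquad(1-m)\rho=2(2-q)H^2-\tfrac43\,S\,W/E$$

By eqs.(25) and (33), the mean of $|W|/E$ over a unit interval of $L$ is asymptotic to $1/(2|\ln V|)$. So $\sigma^2/S\to1$ and $\frac34\beta^2/S\to-1$ in the mean. The ratio $\rho/S$ tends to zero in the mean, and its average is negative. The displacement field thus dominates the fluid, and $\beta^2$ is negative for most of the approach to the singularity.

One cannot replace "almost every" by "every". Consider the axially symmetric solutions $x=s\,(1,1,-2)$, for which

$$6s''=-w\,dU/ds,\qquad U=e^{-4s}\mp4e^{-s}$$

For $s\ge0$ and $L\ge0$ we have $|w\,dU/ds|\le8e^{-s}$. If $s=0$ and $s'=2$ at $L=0$, then $s'^2\ge4-\frac83$ thereafter. Such a solution obeys eq.(17) and does not oscillate.

Nor does the theorem extend to $q=2$, where $\lambda$ is constant. Take data at a large $L_0$ with $|x|<1$ and $\lambda/8<|x'|<\lambda/6$. As long as $|x'|\le\lambda/4$, eq.(21) bounds the force by $Ce^{-L_0}e^{-(L-L_0)/2}$. The velocity therefore changes only slightly, $W\to0$, and eq.(17) holds on an open set of solutions.

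## 4. Kantowski-Sachs model:

The second model of [8] has the metric

$$ds^2=dt^2-A^2dr^2-B^2(d\theta^2+\sin^2\theta\,d\varphi^2)$$

and a scalar field $\phi(t)$ with flat potential $2\Lambda$. With $H_A=\dot A/A$, $H_B=\dot B/B$ and $J=\dot\phi^2+\frac34\beta^2$, its field equations are

$$2H_AH_B+H_B^2+B^{-2}=\Lambda+J\qquad\ldots(40)$$

$$2\ddot B/B+H_B^2+B^{-2}=\Lambda-J\qquad\ldots(41)$$

$$\ddot A/A+\ddot B/B+H_AH_B=\Lambda-J\qquad\ldots(42)$$

Eliminating $J$ leaves two equations,

$$\dot H_A+3HH_A=\Lambda,\qquad\dot H_B+3HH_B+B^{-2}=\Lambda\qquad\ldots(43)$$

Only the first is imposed in [8]. Adding twice the second to the first, we get

$$B^{-2}=\tfrac32\,[\Lambda-(2-q)H^2]\qquad\ldots(44)$$

For constant $q\ne-1$ we have $H=1/[(1+q)(t-t_0)]$. So $B^{-2}$ and $H_B$ are rational functions of $t$, with $H_B=O(1/t)$ at infinity. If the second of eqs.(43) holds on an interval, it holds identically as a relation between these rational functions.

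Letting $t\to\infty$ gives $\frac32\Lambda=\Lambda$, so $\Lambda=0$. Eq.(44) then requires $q>2$ and gives $H_B=(1+q)H$. The second of eqs.(43) becomes $(2-q)(q-\frac12)=0$, which is impossible for $q>2$.

Thus this model has no solution with constant $q\ne-1$ on any time interval, whatever the function $\beta^2(t)$.

## 5: Summary:

We have described the initial singularity of the accelerating class A models with constant deceleration parameter in Lyra geometry. For types I, II, VI$_0$ and VII$_0$, every solution other than the flat isotropic one has $\sigma^2-\frac12R$ growing as $V^{-6}$.

For types VIII and IX, almost every solution follows the slower law $\mathcal C\,V^{-6}(\ln V)^{-2}$, with a uniformly distributed constant. This law holds for all constant $q<2$ and fails at $q=2$. These solutions oscillate without end. When $q<0$ they have no particle horizons, in contrast with almost every vacuum solution of general relativity.

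Like the Bianchi-I model of [8], these models have negative total energy density near the singularity. We have not treated class B or tilted fluids, nor classified the exceptional set of measure zero.

## References:

[1] C. W. Misner, Phys. Rev. Lett. 22 (1969) 1071; Phys. Rev. 186 (1969) 1319.

[2] H. Ringström, Ann. Henri Poincaré 2 (2001) 405.

[3] B. Brehm, arXiv:1606.08058.

[4] G. Lyra, Math. Z. 54 (1951) 52.

[5] D. K. Sen, Z. Phys. 149 (1957) 311; D. K. Sen and K. A. Dunn, J. Math. Phys. 12 (1971) 578.

[6] W. D. Halford, Aust. J. Phys. 23 (1970) 863.

[7] M. S. Berman, Nuovo Cimento B 74 (1983) 182.

[8] F. Rahaman, N. Begum, G. Bag and B. C. Bhui, arXiv:gr-qc/0608083.

[9] T. Singh and G. P. Singh, Nuovo Cimento B 106 (1991) 617; T. Singh and A. K. Agrawal, Nuovo Cimento B (1993), doi:10.1007/BF02742810.

[10] S. Agarwal, R. K. Pandey and A. Pradhan, arXiv:1010.1947.

[11] V. Singh and A. Beesham, arXiv:1912.05850.

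[12] T. Singh and A. K. Agrawal, Int. J. Theor. Phys. (1991), doi:10.1007/BF00740005.

[13] A. Awad, D. Chirkov, A. Golovnev and A. Toporensky, arXiv:2606.22675.

[14] D. V. Anosov, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960) 721; T. Kasuga, Proc. Japan Acad. 37 (1961) 366.

[15] G. F. R. Ellis and M. A. H. MacCallum, Commun. Math. Phys. 12 (1969) 108.
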